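\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Coefficients of Power Series Vanishing on the\\ Bergman Point Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The zeros of the power series $F$ with i.i.d.\ standard complex Gaussian coefficients form the determinantal point process with the Bergman kernel. They are known to be a uniqueness set for the Bergman space, and hence for power series with coefficients in $\ell^p$, $p<\infty$. No radially weighted Bergman space can decide the case $p=\infty$. We settle this case and find the least possible growth of the coefficients, with the sharp constant. With probability one, every analytic multiple $Fg=\sum h_jz^j$ satisfies $\limsup |h_j|/\sqrt{\log\log j}\ge \|g\|_{H^2}$, and equality holds for a dense set of $g\in H^2$. In particular, no nonzero power series with bounded coefficients vanishes on the process. On the other hand, the process is exactly the zero set of a series with coefficients $O(\sqrt{\log\log j})$, although those of $F$ reach $\sqrt{\log j}$. The lower bound rests on a fourth moment estimate obtained from the independence of the moduli of the zeros.
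\end{abstract}

\noindent\textbf{Keywords:} Gaussian analytic function, determinantal point process, uniqueness set, bounded coefficients, iterated logarithm.

\noindent\textbf{AMS 2020 Subject Classification:} Primary: 30B20; Secondary: 30C15, 60F15, 60G55.

\section{Introduction}

In this paper we determine how small the Taylor coefficients of an analytic function can be if it vanishes on a certain random subset of the unit disc $\D$. Let $\xi_0,\xi_1,\cdots$ be i.i.d.\ standard complex normal random variables, so that $P(|\xi_j|>t)=e^{-t^2}$. Put
\[
F(z)=\sum_{j=0}^\infty \xi_jz^j\quad\mbox{and}\quad \mathcal Z=\{z\in\D;\ F(z)=0\}.
\]
Peres and Vir\'ag (2005) proved that $\mathcal Z$ is the determinantal point process with kernel $\pi^{-1}(1-z\bar w)^{-2}$. The zeros are simple with probability one. Thus an analytic function $h$ vanishes on $\mathcal Z$ if and only if $h=Fg$ with $g$ analytic on $\D$.

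Lyons and Zhai (2018), proving a conjecture of Shapiro, showed the following under mild conditions. If a Gaussian power series a.s.\ does not belong to a weighted Bergman space, then a.s.\ no nonzero member of that space vanishes at all of its zeros. In particular, $\mathcal Z$ is a uniqueness set for the series with $\sum|h_j|^2/(j+1)<\infty$. This is also a case of the Lyons--Peres completeness conjecture, proved by Bufetov, Qiu and Shamov (2021). By the H\"older inequality, $\mathcal Z$ is then a uniqueness set for $\ell^p_A$, the space of series with $\sum|h_j|^p<\infty$, for each finite $p$. For recent work on zero sets of $\ell^p_A$, including sequences with random arguments, see Abakumov, Chalendar and Poltoratski (2026).

These results leave out the space $\ell^\infty_A$ of series with bounded coefficients, and there is a reason for this. If $\mu$ is a finite rotation-invariant measure on $\D$, then both $F$ and the series with independent random signs belong to $L^p(\mu)$ a.s.\ exactly when $\int(1-|z|^2)^{-p/2}d\mu<\infty$. So a radially weighted Bergman space which contains $\ell^\infty_A$ also contains $F$. To our knowledge it has not been decided whether a nonzero series with bounded coefficients can vanish on $\mathcal Z$. The only upper bound we know of is the one given by $F$ itself, $|\xi_j|=O(\sqrt{\log j})$. We show that the true order lies strictly between these two.

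We use the following notation.

$\bullet$ $f_j$ is the $j$th Taylor coefficient of $f$. We set $\xi_j=0$ for $j<0$.

$\bullet$ $\|f\|_p$ is the $L^p$ norm on the unit circle with respect to $d\theta/(2\pi)$. For $f$ analytic on $\D$ we write $\|f\|_2=(\sum|f_j|^2)^{1/2}\in[0,\infty]$, and $f\in H^2$ if this is finite.

$\bullet$ $\mn{X}_s=(\E|X|^s)^{1/s}$ for a random variable $X$, and $I(A)$ is the indicator of $A$.

$\bullet$ $C$ is a constant which may change from line to line. It is absolute unless we say otherwise.

$\bullet$ For $h$ analytic on $\D$,
\[
\Lambda(h)=\limsup_{j\to\infty}\frac{|h_j|}{\sqrt{\log\log j}}.
\]

\subsection{Lower Bound for the Coefficients}

The exceptional event in our first theorem does not depend on $g$. So $g$ may be chosen with full knowledge of $F$.

\begin{theorem}\label{lower}
With probability one, $\Lambda(Fg)\ge\|g\|_2$ for every analytic function $g$ on $\D$.
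\end{theorem}

Thus a multiple $Fg$ can have coefficients $O(\sqrt{\log\log j})$ only if $g\in H^2$. The question on bounded coefficients is answered as follows.

\begin{coro}\label{unique}
With probability one, every power series $h$ which satisfies $h_j=o(\sqrt{\log\log j})$ and vanishes at all but finitely many points of $\mathcal Z$ is identically zero. In particular, $\mathcal Z$ is a uniqueness set for $\ell^\infty_A$.
\end{coro}

\subsection{Multiples with Small Coefficients}

Since $\limsup|\xi_j|/\sqrt{\log j}=1$ a.s., we have $\Lambda(F)=\infty$. Nevertheless, both the order and the constant in Theorem \ref{lower} are best possible.

\begin{theorem}\label{upper}
\textbf{(a).} Let $Q$ be a polynomial and $\varepsilon>0$. With probability one, there is $g\in H^2$ such that $g(0)=Q(0)$, $\|g-Q\|_2\le\varepsilon$ and $\Lambda(Fg)=\|g\|_2$.

\noindent\textbf{(b).} With probability one, there is an analytic $g$ with $|g-1|\le1/2$ on $\D$ and $\Lambda(Fg)\le9$. In particular, $\mathcal Z$ is exactly the zero set of a series with coefficients $O(\sqrt{\log\log j})$.
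\end{theorem}

By (b), the analogue of the theorem of Lyons and Zhai fails for the Banach space of series with $|h_j|=O(\sqrt{\log\log j})$. This space a.s.\ does not contain $F$, but it contains a function with the same zeros. The two theorems also solve an extremal problem exactly.

\begin{coro}\label{extremal}
With probability one,
\[
\inf\big\{\Lambda(h);\ h\mbox{ is analytic on }\D,\ h(0)=1,\ h=0\mbox{ on }\mathcal Z\big\}=\frac1{|\xi_0|},
\]
and the infimum is not attained.
\end{coro}

\subsection{Dividing and Multiplying by the Gaussian Series}\label{tools}

We now state the estimates behind the theorems. Kostlan (1992) found that the moduli of the eigenvalues of a complex Gaussian matrix behave, as an unordered set, like independent random variables. The counterpart for $\mathcal Z$ is part of Theorem 2 of Peres and Vir\'ag (2005).

\begin{lemma}\label{radii}
The set $\{|z|;\ z\in\mathcal Z\}$ has the same law as $\{Y_k;\ k\ge1\}$, where the $Y_k$'s are independent and $P(Y_k\le y)=y^{2k}$ for $0\le y\le1$.
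\end{lemma}

Write $M(f,r)=\exp\big(\frac1{2\pi}\int_0^{2\pi}\log|f(re^{i\theta})|\,d\theta\big)$. The variable $1/|F(0)|$ does not even have a second moment. Lemma \ref{radii} shows that the geometric mean behaves better.

\begin{prop}\label{mahler}
$\E\,M(F,1/2)^{-4}\le256\,e^{2\gamma}$, where $\gamma$ is the Euler constant.
\end{prop}

This allows us to divide by $F$. The use of subharmonicity to pass from $Fg$ to $g$ is in the spirit of Lyons and Zhai (2018). What we need is a bound in $L^p$ with $p>1$.

\begin{prop}\label{divide}
There is a measurable random function $W(z)\ge0$ with $\sup_{z\in\D}\E W(z)^4<\infty$ for which the following holds with probability one. For all analytic $g$ on $\D$ and all $\rho\in(0,1)$, with $h=Fg$ and $\rho_1=1-(1-\rho)/6$,
\[
\|g(\rho\,\cdot)\|_{4/3}\le C\,\|W(\rho\,\cdot)\|_4\Big((1-\rho)\sum_{j=0}^\infty|h_j|^2\rho_1^{2j}\Big)^{1/2}.
\]
\end{prop}

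To prove Theorem \ref{upper} we remove the large coefficients from one dyadic block at a time. Repeated truncation and correction is a classical device; see de Leeuw, Kahane and Katznelson (1977) and Lyubarskii and Vershynin (2010). Here each correction has to be a multiple of $F$. We describe one step. For a large integer $n$, put
\begin{equation}\label{parameters}
N=2^n,\qquad m(n)=n-1-\lceil3\log_2n\rceil,\qquad \ell=2^{m(n)+1},\qquad \sigma_n^2=\frac1{n(\log n)^4}.
\end{equation}
Then $\ell\le Nn^{-3}$ and $\ell$ divides $N/4$. Let $G$ be a random polynomial of degree less than $\ell$ which is a measurable function of $\xi_0,\cdots,\xi_{\ell-1}$. Let $t>0$ satisfy
\begin{equation}\label{level}
t^2\ge\log n+8\log\log n.
\end{equation}
For $N\le j<2N$, let $X_j=(FG)_j$ and let $b_j$ be its excess over the level $t\|G\|_2$:
\[
b_j=\frac{X_j}{|X_j|}\big(|X_j|-t\|G\|_2\big)_+.
\]
We take $b_j=0$ if $X_j=0$ or if $j\notin[N,2N)$. Define
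\[
b(z)=\sum_jb_jz^j,\qquad \eta(z)=\sum_{N/4\le v<N/2}\xi_vz^v,\qquad \eta^*(z)=\sum_{N/4\le v<N/2}\bar\xi_vz^{-v},
\]
and
\begin{equation}\label{correction}
A=\Big\{\sum_j(|b_j|+|b_j|^2)\le\sigma_n^2N\Big\},\qquad u=I(A)\,\frac4N\,b\,\eta^*,\qquad R=Fu-I(A)\,b.
\end{equation}
Then $u$ is a polynomial with exponents in $(N/2,2N)$, and it is a function of $\xi_0,\cdots,\xi_{2N-1}$. The next result says that $u$ is small and that $Fu$ is close to $b$.

\begin{prop}\label{step}
The following hold for all $n$ larger than an absolute constant.

\noindent(i) $P(\|G\|_2\le2,\ A^c)\le Cn^{-2}$.

\noindent(ii) $\E\|u\|_2^2\le4\sigma_n^2$.

\noindent(iii) $P\big(\max_{j<4^n}|R_j|>C(\log n)^{-2}\big)\le2^{-n}$.

\noindent(iv) If $t^2\ge36\log n$, then $\E\big[I(\|G\|_\infty\le2)\,\|u\|_\infty\big]\le Cn^{-7/2}$.
\end{prop}

\noindent\textbf{Comments}. We add three remarks.

1. By the strong law of large numbers, $\sum_{j<n}|\xi_j|^2=O(n)$ a.s. The Jensen formula then shows that the product of the $n$ smallest moduli in $\mathcal Z$ is at least $c/\sqrt n$ for a random $c>0$. The same argument gives the same bound for the zeros of a series with bounded coefficients and nonzero constant term. So Corollary \ref{unique} is not detected by this test.

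2. The function $g$ in (a) of Theorem \ref{upper} may have zeros. We do not know whether the infimum in Corollary \ref{extremal} changes if $h$ is required to have no zeros outside $\mathcal Z$. The constant $9$ in (b) has not been optimized.

3. One may ask the same questions for the other hyperbolic Gaussian analytic functions, and for non-Gaussian coefficients. Lemma \ref{radii} is not available there, and we do not treat these cases.

\medskip

Propositions \ref{mahler}--\ref{step} are proved in Section \ref{prooftools}. Theorems \ref{lower} and \ref{upper}, each with its corollary, are proved in Sections \ref{prooflower} and \ref{proofupper}.

\section{Proofs}

We will use four standard inequalities. In the first two, $s\ge2$.

If $\zeta_k,\zeta_k'$ are independent standard complex normals and $B$ is a finite matrix, the Hanson--Wright inequality (see Rudelson and Vershynin, 2013) gives
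\begin{equation}\label{HW}
\mn{\textstyle\sum B_{kv}\zeta_k'\bar\zeta_v}_s+\mn{\textstyle\sum B_{kv}(\zeta_k\bar\zeta_v-\delta_{kv})}_s\le C\big(\sqrt s\,\|B\|_{HS}+s\,\|B\|_{op}\big).
\end{equation}
If $f$ is a Lipschitz function of a standard Gaussian vector, then (Pisier, 1986)
\begin{equation}\label{Pisier}
\mn{f-\E f}_s\le C\sqrt s\;\mn{\,|\nabla f|\,}_s.
\end{equation}
If the $d_k$'s are martingale differences for a filtration $\{\mathcal F_k\}$, then (Burkholder, 1973)
\begin{equation}\label{Burkholder}
\E\Big|\sum_k d_k\Big|^4\le C\,\E\Big(\sum_k\E(|d_k|^2\,|\,\mathcal F_{k-1})\Big)^2+C\sum_k\E|d_k|^4.
\end{equation}
Finally, if $f$ is a polynomial of degree at most $D$, the Bernstein inequality $\|f'\|_\infty\le D\|f\|_\infty$ implies
\begin{equation}\label{grid}
\|f\|_\infty\le2\max_{z^{8D}=1}|f(z)|.
\end{equation}

\subsection{Proofs of Propositions \ref{mahler}--\ref{step}}\label{prooftools}

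\noindent\textbf{Proof of Proposition \ref{mahler}.} Let $1/2<r<1$. By the Jensen formula and Lemma \ref{radii},
\[
\frac{M(F,r)}{M(F,1/2)}=\prod_{z\in\mathcal Z}\frac{\max(r,|z|)}{\max(1/2,|z|)}\ \overset{d}{=}\ \prod_{k=1}^\infty\frac{\max(r,Y_k)}{\max(1/2,Y_k)}.
\]
The factors on the right are independent and lie in $[1,2]$. For $k\ge3$, the fourth moment of the $k$th factor is at most
\[
\E\max(1,r/Y_k)^4=1-r^{2k}+r^4\int_0^r2k\,y^{2k-5}\,dy=1+\frac{2r^{2k}}{k-2}.
\]
Therefore
\begin{equation}\label{ratio}
\E\Big(\frac{M(F,r)}{M(F,1/2)}\Big)^4\le2^8\exp\Big(2\sum_{k\ge3}\frac{r^{2k}}{k-2}\Big)\le\frac{256}{(1-r^2)^2}.
\end{equation}

For each $\theta$, the variable $\zeta_\theta=\sqrt{1-r^2}\,F(re^{i\theta})$ is standard complex normal, so $\E\log|\zeta_\theta|=-\gamma/2$. If $e^{i\theta}\ne e^{i\theta'}$, then
\[
|\E\zeta_\theta\bar\zeta_{\theta'}|=\frac{1-r^2}{|1-r^2e^{i(\theta-\theta')}|}\to0\quad\mbox{as }r\uparrow1.
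\]
Since $\log|\zeta_\theta|$ has all moments, the covariance of $\log|\zeta_\theta|$ and $\log|\zeta_{\theta'}|$ is bounded and tends to zero. By dominated convergence, the variance of $\int\log|\zeta_\theta|\,d\theta$ tends to zero. Hence $\sqrt{1-r^2}\,M(F,r)\to e^{-\gamma/2}$ in probability. Multiply \eqref{ratio} by $(1-r^2)^2$ and apply the Fatou lemma. \qed

\noindent\textbf{Proof of Proposition \ref{divide}.} For $z\in\D$ and analytic $f$, put
\[
\varphi_z(\zeta)=\frac{z+\zeta}{1+\bar z\zeta}\quad\mbox{and}\quad f^z(\zeta)=\frac{\sqrt{1-|z|^2}}{1+\bar z\zeta}\,f(\varphi_z(\zeta)).
\]
A direct computation gives $\E F^z(\zeta)\overline{F^z(\zeta')}=(1-\zeta\bar\zeta')^{-1}$. So $F^z$ has the law of $F$. Define $W(z)=1/M(F^z,1/2)$. By Proposition \ref{mahler}, $\E W(z)^4\le256\,e^{2\gamma}$.

We have $h^z=F^z\cdot(g\circ\varphi_z)$. Since $\log|g\circ\varphi_z|$ is subharmonic,
\begin{equation}\label{pointwise}
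|g(z)|\le M(g\circ\varphi_z,1/2)=W(z)M(h^z,1/2)\le W(z)\max_{|\zeta|=1/2}|h^z(\zeta)|.
\end{equation}
Let $z=\rho e^{i\theta}$, $|\zeta|=1/2$ and $w=\varphi_z(\zeta)$. Then $|w-z|\le2(1-\rho)$ and $1-|w|\ge(1-\rho)/3$. It follows that
\[
\Big|\frac w{\rho_1}-e^{i\theta}\Big|\le18\Big(1-\frac{|w|}{\rho_1}\Big).
\]
Thus the maximum in \eqref{pointwise} is at most $C\sqrt{1-\rho}\;h^\#(\theta)$, where $h^\#$ is the nontangential maximal function of $h(\rho_1\,\cdot)$ with this fixed aperture. The Hardy--Littlewood maximal theorem gives $\|h^\#\|_2^2\le C\sum|h_j|^2\rho_1^{2j}$. Now apply the H\"older inequality with $\frac34=\frac14+\frac12$. \qed

\noindent\textbf{Proof of Proposition \ref{step}.} Call the integers in $[a\ell,(a+1)\ell)$ the $a$th block. Let $F^{(a)}$ and $b^{(a)}$ be the parts of $F$ and $b$ with exponents in this block. Call $[N/4,N/2)$ the window; it is a union of blocks. The polynomial $b^{(a)}$ vanishes unless $N\le a\ell<2N$, and it depends only on the $\xi_j$'s in blocks $0$, $a-1$ and $a$. None of these lies in the window. So $b$ and $A$ are independent of $\eta$.

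\medskip
\noindent\textit{Proof of (i).} Condition on block $0$ and assume $\|G\|_2\le2$. Each $|b_j|$ is distributed as $\|G\|_2(|\zeta|-t)_+$ with $\zeta$ standard complex normal. Since $P(|\zeta|>t+x)\le e^{-t^2}e^{-x^2}$ for $x\ge0$, the first four moments of $|b_j|$ are at most $Ce^{-t^2}$. Also, $b_j$ and $b_k$ are independent if $|j-k|\ge\ell$. Thus the sum defining $A$ has mean at most $CNe^{-t^2}$ and variance at most $C\ell Ne^{-t^2}$. By \eqref{level}, $e^{-t^2}\le n^{-1}(\log n)^{-8}$, so the mean is at most $\sigma_n^2N/2$ for large $n$. By the Chebyshev inequality, the conditional probability of $A^c$ is at most
\[
C\,\frac\ell N\cdot\frac{e^{-t^2}}{\sigma_n^4}\le Cn^{-3}\cdot n.
\]

\noindent\textit{Proof of (ii).} Given $b$, the mean of $\|b\eta^*\|_2^2$ is $(N/4)\|b\|_2^2$. On $A$ we have $\|b\|_2^2\le\sigma_n^2N$. This gives (ii).

\medskip
\noindent\textit{Proof of (iii).} We separate $b$ from $F$ by the decoupling device of Bourgain and Tzafriri (1987). Let $\omega_0,\omega_1,\cdots$ be auxiliary independent variables, equal to $0$ or $1$ with probability $1/2$. Put
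\[
b^\omega=\sum_{a\ge1}\omega_{a-1}\omega_a\,b^{(a)}\quad\mbox{and}\quad F^\omega={\sum_c}'(1-\omega_c)F^{(c)},
\]
where $\sum'$ runs over the blocks $c\ge1$ outside the window. The mean of $\omega_{a-1}\omega_a(1-\omega_c)$ is $0$ if $c\in\{a-1,a\}$ and is $1/8$ otherwise. Hence $bF=b\eta+8\,\E_\omega(b^\omega F^\omega)+U$, where
\[
U=bF^{(0)}+\sum_{a\ge1}b^{(a)}\big(F^{(a-1)}+F^{(a)}\big).
\]
Consequently,
\begin{equation}\label{three}
R=I(A)\,b\Big(\frac4N\eta\eta^*-1\Big)+8\,I(A)\,\E_\omega\Big(\frac4Nb^\omega F^\omega\eta^*\Big)+I(A)\,\frac4NU\eta^*.
\end{equation}
Fix $j$ and let $s=3n$. We show that the $j$th coefficient of each of the three terms has $\mn{\cdot}_s$-norm at most $C(\log n)^{-2}$.

On $A$, the coefficient of the first term is $\sum B_{kv}(\xi_k\bar\xi_v-\delta_{kv})$, where $k$ and $v$ run over the window and $B_{kv}=4b_{j-k+v}/N$. On this event,
\begin{equation}\label{matrix}
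\|B\|_{HS}^2\le\frac4N\sum_k|b_k|^2\le4\sigma_n^2\quad\mbox{and}\quad\|B\|_{op}\le\frac4N\sum_k|b_k|\le4\sigma_n^2.
\end{equation}
Conditioning on $b$ and using \eqref{HW}, we get the bound $C(\sqrt n\,\sigma_n+n\sigma_n^2)\le C(\log n)^{-2}$.

For the second term, by the Minkowski inequality it is enough to treat a fixed $\omega$. Then $b^\omega$, $F^\omega$ and $\eta$ depend on disjoint sets of blocks, so they are independent. Let $A^\omega$ be defined as $A$, with $b^\omega$ in place of $b$. Then $I(A)\le I(A^\omega)$. The $j$th coefficient of $4b^\omega F^\omega\eta^*/N$ is $\sum B_{kv}\xi_k\bar\xi_v$, where now $B_{kv}=4b^\omega_{j-k+v}/N$, $v$ runs over the window and $k$ runs over the exponents of $F^\omega$. On $A^\omega$ this matrix satisfies \eqref{matrix}. Conditioning on $b^\omega$ and using \eqref{HW}, we get the same bound.

For the third term, put $S=\max_{c<2N/\ell}\|F^{(c)}\|_\infty$. Apply \eqref{grid} to each $z^{-c\ell}F^{(c)}$. This bounds $S$ by twice the largest modulus of $16N$ complex normals with variance $\ell$. So
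\[
\mn{S}_s\le C(16N)^{1/s}\sqrt{s\ell}\le C\sqrt{n\ell}.
\]
The exponents of $b^{(a)}(F^{(a-1)}+F^{(a)})$ lie in $[(2a-1)\ell,(2a+2)\ell)$, and each integer lies in at most two of these intervals. Hence $\|U\|_2\le CS\|b\|_2$. Given the variables outside the window, the $j$th coefficient of $4U\eta^*/N$ is centered complex normal with variance at most $16\|U\|_2^2/N^2$. So the third term contributes at most
\[
C\sqrt s\cdot\frac{\sigma_n\sqrt N\sqrt{n\ell}}N\le C\sqrt n\,\sigma_n=C(\log n)^{-2}.
\]

We have shown that $\mn{R_j}_s\le C_0(\log n)^{-2}$ for every $j$, with $C_0$ absolute. By the Markov inequality, $P(|R_j|>2C_0(\log n)^{-2})\le2^{-3n}$. Summing over $j<4^n$ proves (iii).

\medskip
\noindent\textit{Proof of (iv).} Condition on block $0$ and assume $\|G\|_\infty\le2$. If $G=0$, then $u=0$. Otherwise put $\tau=\|G\|_2\in(0,2]$. The linear map from $(\xi_k)_{\ell\le k<2N}$ to $(X_j)_{N\le j<2N}$ has norm at most $2$. Fix $z$ with $|z|=1$, and let $s=3n$ again.

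Let $K$ be the number of $j\in[N,2N)$ with $|X_j|\ge t\tau$. We first show that
\begin{equation}\label{count}
\mn{\sqrt K}_s\le C\sqrt N\,n^{-9/2}\quad\mbox{if }\tau\ge N^{-1/4}.
\end{equation}
Indeed, $\sqrt K\le V:=\big(\sum_j(|X_j|/\tau-t+1)_+^2\big)^{1/2}$. Since $t-1\ge t/2$, we have $\E V^2\le CNe^{-t^2/4}\le CNn^{-9}$. The function $V$ is $(2/\tau)$-Lipschitz, so \eqref{Pisier} gives $\mn{V}_s\le C\sqrt Nn^{-9/2}+C\sqrt n\,N^{1/4}$. This proves \eqref{count}.

The map $X_j\mapsto b_j$ is odd and $1$-Lipschitz, and it vanishes for $|X_j|\le t\tau$. Thus $b(z)$ has mean zero, and its real and imaginary parts have gradients of length at most $2\sqrt K$. By \eqref{Pisier} and \eqref{count},
\begin{equation}\label{bz}
\mn{b(z)}_s\le C\sqrt N\,n^{-4}
\end{equation}
if $\tau\ge N^{-1/4}$.

Suppose next that $\tau<N^{-1/4}$. For $x\in\mathbb C^N$ and the map $T$ from $(\xi_k)$ to $(X_j)$, we have $|T^*x|\le2|x|$, so the gradient bound $2\sqrt K$ still holds, and it remains to bound $K$. Split $K=K_0+K_1$, where $K_0$ and $K_1$ count the indices in even and in odd blocks. Within a block, the matrix of correlations of the $X_j$'s has norm at most $\ell$. We use instead the global bound $\|T\|_{op}^2/\tau^2\le\|G\|_\infty^2/\tau^2\le\ell$, which follows from the Cauchy--Schwarz inequality, and distinguish two cases according to the size of $\|G\|_\infty$. In both, the gradient of $b(z)$ is at most $C\|G\|_\infty\sqrt K$, and $V$ is $(\|G\|_\infty/\tau)$-Lipschitz. If $\|G\|_\infty\le n^{-9/2}$, then \eqref{bz} follows from \eqref{Pisier} and $K\le N$. If $\|G\|_\infty/\tau\le\sqrt N\,n^{-5}$, then \eqref{count} and \eqref{bz} follow as above. The remaining polynomials, those with $\tau<2n^5/\sqrt N$, are handled directly: by the Cauchy--Schwarz inequality, $\|u\|_\infty\le\sqrt{2N}\,\|u\|_2$, and as in (i) and (ii) the conditional mean of $\|u\|_2^2$ is at most $C\tau^2e^{-t^2}$. So the conditional mean of $\|u\|_\infty$ is at most $C\sqrt N\,\tau\,n^{-18}\le Cn^{-13}$, which is enough for (iv).

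We may therefore assume \eqref{bz}. The variable $\eta^*(z)$ is independent of $b(z)$, and $\mn{\eta^*(z)}_s\le C\sqrt{nN}$. Hence $\mn{u(z)}_s\le Cn^{-7/2}$. By \eqref{grid} with $D=2N$, the conditional mean of $\|u\|_\infty$ is at most $C(16N)^{1/s}n^{-7/2}\le Cn^{-7/2}$. \qed

\subsection{Proof of Theorem \ref{lower}}\label{prooflower}

\noindent\textbf{Proof of Theorem \ref{lower}.} Fix $a\in(0,1)$ and a polynomial $Q$ of degree $d$ with $\|Q\|_2=1$. We will show that, with probability one,
\begin{equation}\label{goal}
\Lambda(Fg)\ge a\,\Big|\sum_{k=0}^dg_k\bar Q_k\Big|\quad\mbox{for every analytic }g.
\end{equation}
The theorem follows by letting $a$ run over the rationals and $Q$ over a countable set which is dense in the unit sphere of the polynomials of each degree. In this proof $C$ may depend on $d$.

We test the coefficients of $Fg$ at the places where those of $FQ$ are large. For large $n$, put
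\[
J=\{j;\ e^n\le j<e^{2n}\},\qquad H=\sum_{j\in J}\frac1j,\qquad \lambda=a\sqrt{\log n},\qquad p=e^{-\lambda^2}.
\]
Then $H=n+o(1)$ and $pH\sim n^{1-a^2}\to\infty$. For $j\in J$, the variable $X_j=\sum_kQ_k\xi_{j-k}$ is standard complex normal. Define
\[
y_j=\frac{\bar X_j}{|X_j|}\,I(|X_j|>\lambda),\qquad T=\sum_{j\in J}\frac{|y_j|}j,\qquad c_k=\sum_{j\in J}\frac{y_j\,\xi_{j-k}}j.
\]
None of these involves $g$. For every analytic $g$ and $h=Fg$ we have the identity between finite sums
\begin{equation}\label{identity}
\sum_{j\in J}\frac{y_jh_j}j=\sum_{k\ge0}g_kc_k.
\end{equation}

\noindent\textit{Estimate of $T$ and of $c_k$ for $k\le d$.} The variable $\xi_{j-k}-\bar Q_kX_j$ is centered and independent of $X_j$. So, with $\kappa=\E[|X_j|\,I(|X_j|>\lambda)]\ge\lambda p$,
\begin{equation}\label{means}
\E T=pH\quad\mbox{and}\quad\E c_k=\kappa H\bar Q_k\ \ (0\le k\le d).
\end{equation}
In these sums, terms whose indices differ by more than $d$ are independent. Hence
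\begin{equation}\label{variances}
\Var(T)+\sum_{k=0}^d\Var(c_k)\le C\sum_{j\in J}j^{-2}\le Ce^{-n}.
\end{equation}

\noindent\textit{Estimate of $c_k$ for $k>d$.} Let $\rho=\exp(-e^{-2n})$ and
\[
\Gamma(\theta)=\sum_{k>d}c_k\rho^{-k}e^{-ik\theta}=\sum_{j\in J}\frac{y_jV_j}j,\qquad V_j=\sum_{k=d+1}^j\xi_{j-k}\rho^{-k}e^{-ik\theta}.
\]
Since $\rho^{-k}\le e$ for $k<e^{2n}$, we have $\E|V_j|^4\le Cj^2$. The variable $V_j$ depends on $\xi_0,\cdots,\xi_{j-d-1}$, whereas $y_j$ depends on $\xi_{j-d},\cdots,\xi_j$. Moreover $\E y_j=0$ and $\E|y_j|^2=\E|y_j|^4=p$. So, within each residue class modulo $d+1$, the terms $y_jV_j/j$ are martingale differences. By \eqref{Burkholder} and the Minkowski inequality,
\begin{equation}\label{gamma}
\E|\Gamma(\theta)|^4\le C\Big(\sum_{j\in J}\frac{p\,\mn{V_j}_4^2}{j^2}\Big)^2+C\sum_{j\in J}\frac{p\,\E|V_j|^4}{j^4}\le C(pH)^2.
\end{equation}
Let $W$ be as in Proposition \ref{divide} and put $\Delta=\|W(\rho\,\cdot)\|_4\|\Gamma\|_4/(pH)$. By \eqref{gamma}, the Fubini theorem and the Cauchy--Schwarz inequality, $\E\Delta\le C(pH)^{-1/2}\le Cn^{-(1-a^2)/2}$.

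\medskip
\noindent\textit{Conclusion.} Let $n\to\infty$ through the powers of $2$. Then the last bound and \eqref{variances} are summable. So, with probability one,
\begin{equation}\label{event}
\frac T{pH}\to1,\qquad\max_{k\le d}|c_k-\E c_k|\to0,\qquad\Delta\to0.
\end{equation}
Fix an outcome for which \eqref{event} and Proposition \ref{divide} hold. Let $g$ be analytic and $h=Fg$. We may assume $\Lambda(h)<\infty$, so that $|h_j|^2\le K_h\log\log(j+16)$ for all $j$ and some finite $K_h$. The function $\log\log(x+16)$ is concave. The Jensen inequality for the geometric distribution therefore gives $(1-\rho)\sum|h_j|^2\rho_1^{2j}\le CK_h\log n$. By the Parseval identity, the H\"older inequality and Proposition \ref{divide},
\[
\Big|\sum_{k>d}g_kc_k\Big|=\Big|\frac1{2\pi}\int_0^{2\pi}g(\rho e^{i\theta})\Gamma(\theta)\,d\theta\Big|\le C\sqrt{K_h\log n}\;pH\Delta.
\]
Together with \eqref{identity} and \eqref{means}, this yields
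\[
\lambda pH\,\Big|\sum_{k=0}^dg_k\bar Q_k\Big|\le T\max_{j\in J}|h_j|+\sum_{k=0}^d|g_k|\,|c_k-\E c_k|+C\sqrt{K_h\log n}\;pH\Delta.
\]
Finally, $\max_{j\in J}|h_j|\le(\Lambda(h)+o(1))\sqrt{\log(2n)}$. Divide by $pH\sqrt{\log n}$ and use \eqref{event} to obtain \eqref{goal}. \qed

\noindent\textbf{Proof of Corollary \ref{unique}.} Multiply $h$ by a nonzero polynomial which vanishes at the finitely many omitted points. The product has the form $Fg$, and its coefficients are still $o(\sqrt{\log\log j})$. By Theorem \ref{lower}, $g=0$. Hence $h=0$. \qed

\subsection{Proof of Theorem \ref{upper}}\label{proofupper}

\noindent\textbf{Proof of Theorem \ref{upper}.} Both parts come from one construction. In (a) the case $Q=0$ is trivial, so by scaling we assume $\|Q\|_2=1$ and $\varepsilon\le1$, and we put $\beta=1$. In (b) we put $Q=1$, $\varepsilon=1$ and $\beta=6$. Let
\[
t_n=\beta\sqrt{\log n+8\log\log n}.
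\]
Take a large $n_0$ and set $G_n=Q$ for $n<n_0$. For $n\ge n_0$, apply the step \eqref{correction} with $G=G_{m(n)}$ and $t=t_n$. Denote the resulting $b$, $A$, $u$ and $R$ by $b^{[n]}$, $A_n$, $u_n$ and $R^{[n]}$, and set
\[
G_n=G_{n-1}-u_n.
\]
(In this proof the subscripts on $G_n$ and $u_n$ refer to the step.) By induction, for $n\ge n_0$ the polynomial $G_n$ has degree less than $2^{n+1}$ and depends only on the $\xi_j$'s with $j<2^{n+1}$. So $G_{m(n)}$ meets the requirements of Proposition \ref{step}, provided that $n_0$ is large in terms of the degree of $Q$.

The exponents of $u_n$ lie in $(2^{n-1},2^{n+1})$, and each integer lies in at most two of these intervals. Hence every sum of distinct $u_n$'s has squared norm at most twice the sum of their squared norms. Let
\[
\Omega=\Big\{2\sum_{n\ge n_0}\|u_n\|_2^2\le\varepsilon^2\Big\}.
\]
By (ii) of Proposition \ref{step},
\begin{equation}\label{omega}
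P(\Omega^c)\le8\varepsilon^{-2}\sum_{n\ge n_0}\sigma_n^2\to0\quad\mbox{as }n_0\to\infty.
\end{equation}
On $\Omega$ we have $\|G_n\|_2\le2$ for all $n$, and $G_n$ converges in $H^2$ to a function $g$ with $g(0)=Q(0)$ and $\|g-Q\|_2\le\varepsilon$. By (i) and (iii) of Proposition \ref{step} and the Borel--Cantelli lemma, a.s.\ on $\Omega$, for all large $n$,
\begin{equation}\label{eventually}
A_n\mbox{ occurs}\quad\mbox{and}\quad\max_{j<4^n}|R^{[n]}_j|\le C(\log n)^{-2}.
\end{equation}

Let $2^n\le j<2^{n+1}$ with $n$ large. The polynomials $u_k$ with $k\ge n+2$ do not affect the $j$th coefficient of $Fg$. For $m(n)<k\le n+1$ we have $Fu_k=b^{[k]}+R^{[k]}$ and $j<4^k$, and $b^{[k]}_j=0$ unless $k=n$. Therefore
\[
(Fg)_j=\big[(FG_{m(n)})_j-b^{[n]}_j\big]-\sum_{k=m(n)+1}^{n+1}R^{[k]}_j.
\]
By the definition of $b^{[n]}$, the bracket has modulus at most $t_n\|G_{m(n)}\|_2$. The sum has $O(\log n)$ terms, and each is $O((\log n)^{-2})$ by \eqref{eventually}. Since $t_n\sim\beta\sqrt{\log\log j}$ and $\|G_{m(n)}\|_2\to\|g\|_2$, we conclude that
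\begin{equation}\label{final}
\Lambda(Fg)\le\beta\|g\|_2\quad\mbox{a.s.\ on }\Omega.
\end{equation}

\noindent\textit{Proof of (a).} Here $\beta=1$, so \eqref{final} and Theorem \ref{lower} give $\Lambda(Fg)=\|g\|_2$ a.s.\ on $\Omega$. Since $n_0$ is arbitrary, \eqref{omega} shows that a function $g$ with the required properties exists with probability one.

\medskip
\noindent\textit{Proof of (b).} Here $t_n^2\ge36\log n$. Let
\[
\Omega'=\Big\{\sum_{n\ge n_0}I(\|G_{m(n)}\|_\infty\le2)\,\|u_n\|_\infty\le\frac12\Big\}.
\]
By (iv) of Proposition \ref{step}, $P(\Omega')\to1$ as $n_0\to\infty$. On $\Omega'$, induction on $n$ shows that all the indicators equal one and that $\|G_n-1\|_\infty\le1/2$. So a.s.\ on $\Omega\cap\Omega'$ we have $|g-1|\le1/2$ on $\D$, and \eqref{final} gives $\Lambda(Fg)\le6\cdot\frac32=9$. As $g$ has no zeros, the zero set of $Fg$ is $\mathcal Z$. Letting $n_0\to\infty$ completes the proof. \qed

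\noindent\textbf{Proof of Corollary \ref{extremal}.} The admissible functions are $h=Fg/\xi_0$ with $g$ analytic and $g(0)=1$. By Theorem \ref{lower}, $\Lambda(h)\ge\|g\|_2/|\xi_0|\ge1/|\xi_0|$. Part (a) of Theorem \ref{upper}, with $Q=1$ and $\varepsilon=1,\frac12,\frac13,\cdots$, shows that this is the infimum. If it were attained, then $\|g\|_2=1$ and hence $g=1$. This is impossible because $\Lambda(F)=\infty$ a.s. \qed

\section*{References}
\begin{list}{}{\leftmargin 25pt\itemindent -25pt\itemsep 1pt}

\item Abakumov, E., Chalendar, I. and Poltoratski, A. (2026). Zero sets in spaces of analytic functions with $p$-summable Taylor coefficients. arXiv:2611.02159.

\item Bourgain, J. and Tzafriri, L. (1987). Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. {\it Israel J. Math.} 57, 137--224.

\item Bufetov, A. I., Qiu, Y. and Shamov, A. (2021). Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture. {\it J. Eur. Math. Soc.} 23, 1477--1519.

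\item Burkholder, D. L. (1973). Distribution function inequalities for martingales. {\it Ann. Probab.} 1, 19--42.

\item de Leeuw, K., Kahane, J.-P. and Katznelson, Y. (1977). Sur les coefficients de Fourier des fonctions continues. {\it C. R. Acad. Sci. Paris S\'er. A} 285, 1001--1003.

\item Kostlan, E. (1992). On the spectra of Gaussian matrices. {\it Linear Algebra Appl.} 162--164, 385--388.

\item Lyons, R. and Zhai, A. (2018). Zero sets for spaces of analytic functions. {\it Ann. Inst. Fourier} 68, 2311--2328.

\item Lyubarskii, Yu. and Vershynin, R. (2010). Uncertainty principles and vector quantization. {\it IEEE Trans. Inform. Theory} 56, 3491--3501.

\item Peres, Y. and Vir\'ag, B. (2005). Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process. {\it Acta Math.} 194, 1--35.

\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In {\it Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.

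\item Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. {\it Electron. Commun. Probab.} 18, no.\ 82.

\end{list}

\end{document}
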